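\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,geometry,microtype}
\title{Non-universality in the critical strip and the Linnik--Ibragimov conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\br}[1]{\langle#1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\maketitle

\begin{abstract}
We construct a Dirichlet series with coefficients $\pm1$ that converges for $\Re(s)>1/2$, satisfies the Lindel\"of hypothesis and the denseness theorems of Bohr and Voronin, and is not universal on any disc. Its vertical shifts approximate no non-constant polynomial, even if arbitrary constants may be added to them. We also construct an entire function in the extended Selberg class, with coefficients of modulus tending to $1$, that is not universal on any disc in the plane. Thus the Linnik--Ibragimov conjecture is false, and the usual conditions on growth and on the size of the coefficients do not repair it, nor does a functional equation. The main tool is a quantitative form of Borel's theorem on sums of exponentials.
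\end{abstract}

\section{Introduction and main results}

Andersson \cite{A1,A2} proved that Euler products with coefficients of reasonable size, and their absolutely convergent perturbations, are universal on the abscissa of absolute convergence when one may rescale the variable and add a constant. Voronin's theorem \cite{V2} for the zeta-function needs neither device. On any disc in the strip $1/2<\Re(s)<1$, every zero-free analytic function is a uniform limit of shifts $\zeta(s+it)$. The guiding conjecture of the subject, due to Linnik and Ibragimov, is that every reasonable Dirichlet series which continues to the left of its half plane of absolute convergence is universal in some region. See \cite[Conjecture 2]{Mat} and \cite{Steuding}.

The word ``reasonable'' has not been given an agreed meaning. It must exclude sparse series such as $(2^s-1)^{-1}$. One must also be flexible about the class of target functions, as $\zeta(s)-2$ shows. With this understood the evidence has been positive. Universality is known for large parts of the Selberg class \cite{NS,Pan}, for many Helson zeta-functions \cite{Seip}, for periodic coefficients on sets of small height \cite{Kac}, and for many general Dirichlet series \cite{BK}. The negative results closest to ours concern $\zeta(s)$ on the boundary lines of the strip and outside it \cite{A0}. We know of no earlier series with coefficients bounded away from $0$ and $\infty$ for which every such form of universality fails inside the strip of bounded mean square.

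We write $\sigma=\Re(s)$. By a disc we mean a closed disc of positive radius.

\begin{defn}
A function $F$ analytic for $\sigma>\theta$ is \emph{rigid} on this half plane if the following holds. For each disc $K\subset\{\sigma>\theta\}$, each compact set $K'\subset\{\sigma>\min_{z\in K}\Re(z)\}$ and each $M>0$ there is an $M'$ such that, for all $t\in\R$ and $C\in\C$,
\[
\max_{s\in K}|F(s+it)+C|\le M\quad\Longrightarrow\quad\max_{s\in K'}|F(s+it)|\le M'.
\]
\end{defn}

\begin{thm}\label{T1}
There is a Dirichlet series $F(s)=\sum_{n\ge1}a(n)n^{-s}$, with $a(n)=\pm1$ for all $n$, that has the following properties.
\begin{enumerate}
\item[(i)] It converges for $\sigma>1/2$, and $F(s)\ll_\varepsilon|s|^\varepsilon$ for $\sigma\ge1/2+\varepsilon$. Also $\int_0^T|F(\sigma+it)|^{2k}dt\ll_{\sigma,k}T$ for all $\sigma>1/2$ and $k\in\Z^+$.
\item[(ii)] For $1/2<\sigma<1$ and $m\ge0$, the vectors $(F(\sigma+it),\dots,F^{(m)}(\sigma+it))$, $t\in\R$, are dense in $\C^{m+1}$.
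\item[(iii)] $F$ is rigid on $\sigma>1/2$.
\end{enumerate}
\end{thm}

Property (ii) is the analogue of Voronin's extension \cite{V1} of Bohr's denseness theorem. Property (iii) excludes universality, however small the disc and however sparse the sequence of shifts.

\begin{cor}\label{C1}
Let $F$ be as in Theorem \ref{T1} and let $K\subset\{\sigma>1/2\}$ be a disc. Suppose that $F(s+it_\nu)+C_\nu\to f(s)$ uniformly on $K$. Then $f$ continues analytically to $\sigma>\min_{z\in K}\Re(z)$, and for large $\sigma$
\[
f(s)=C+\sum_{n=1}^\infty a(n)\xi(n)n^{-s},
\]
where $C$ is a limit point of the $C_\nu$ and $\xi$ is completely multiplicative and unimodular. In particular, for every non-constant polynomial $f$,
\[
\inf_{t\in\R,\ C\in\C}\ \max_{s\in K}|F(s+it)+C-f(s)|>0.
\]
The functions that can be approximated are nowhere dense among the functions continuous on $K$ and analytic in its interior.
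\end{cor}

\begin{proof}
By rigidity the functions $F(s+it_\nu)$ are locally uniformly bounded on the half plane in question. Hence the $C_\nu$ are bounded. By Montel's theorem and a diagonal argument we may pass to a subsequence along which these functions, the $C_\nu$ and all $p^{-it_\nu}$ converge. This gives the first assertion. It shows that $f$ is bounded as $\sigma\to\infty$, so $f$ is not a non-constant polynomial. Finally, the approximable functions form a closed set, and the non-constant polynomials are dense.
\end{proof}

One might hope to save the conjecture by asking for a functional equation. The next theorem gives a counterexample in the extended Selberg class of Kaczorowski and Perelli \cite{KP}.

\begin{thm}\label{T2}
There is a Dirichlet series $F^\sharp(s)$ with real coefficients $\pm1+O(n^{-1/5})$ that continues to an entire function of finite order, such that for some $Q>1$ the function
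\[
Q^s\,\Gamma(s+3)^{250}F^\sharp(s)
\]
is invariant under $s\mapsto1-s$. It satisfies $F^\sharp(s)\ll_\varepsilon|s|^\varepsilon$ for $\sigma\ge1/2+\varepsilon$, and it is rigid on $\sigma>1/2$. There is no disc in $\C$ on which a non-constant polynomial is a uniform limit of shifts $F^\sharp(s+it)$.
\end{thm}

We have not tried to make the degree small. Both theorems come from one explicit change of signs.

\begin{defn}
For $j\ge0$ let $P_j$ be the set of primes with $j^8\le\log p<(j+1)^8$. Let $\cS$ be the set of products $p_1p_2\cdots p_{3k}$, $k\ge1$, of not necessarily distinct primes that all lie in the same $P_j$. For a completely multiplicative function $\chi$ with $|\chi|\le1$ we put
\[
F(s,\chi)=\sum_{n\notin\cS}\frac{\chi(n)}{n^s}-\sum_{n\in\cS}\frac{\chi(n)}{n^s}\qquad(\sigma>1).
\]
\end{defn}

\begin{thm}\label{T3}
Let $1/2\le\theta<1$ and suppose that $\sum_p\chi(p)p^{-s}$ converges for $\sigma>\theta$. Then $F(s,\chi)$ continues analytically to $\sigma>\theta$ and is rigid there.
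\end{thm}

\begin{cor}\label{C2}
Let $1/2\le\theta<1$ and let $\chi$ be a non-principal Dirichlet character with $L(s,\chi)\ne0$ for $\sigma>\theta$. Then the series $F(s,\chi)$ converges, satisfies the Lindel\"of bound and is rigid on $\sigma>\theta$.
\end{cor}

The hypothesis of Corollary \ref{C2} with $\theta=7/8$ is the main result of the preprint \cite{OAI}. None of our proofs depends on that result.

The set $\cS$ is thin. By Mertens' theorem $\sum_{p\in P_j}1/p\ll1/j$ for $j\ge1$, so $P_j$ contributes $O(j^{-3})$ to $\sum_{n\in\cS}1/n$, and this sum converges. The series in Theorem \ref{T1} is $F(s,\chi)$ for a suitable $\chi$ with values $\pm1$. It is therefore of standard type and order $(1,1)$ in the sense of \cite[Definition 1]{A2}, and the rescaled universality theorem \cite[Theorem 1]{A2} applies to it. So that theorem has no unscaled counterpart in the critical strip, even for series with the properties (i).

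The idea behind Theorem \ref{T3} is as follows. In Voronin's theorem the sums $U_j(s)$ over the blocks $P_j$ are typically forced to be very large on $K$, and they cancel each other. The change of signs adds terms like $e^{U_j}$ for each block separately. A theorem of Borel \cite{Borel} says that exponentials of entire functions cancel only for trivial reasons. Versions in the disc for a fixed number of terms go back to Bloch and Cartan \cite{Cartan}; see \cite{EXZ} for recent progress. We need a version with an explicit dependence on the number of terms, which is Lemma \ref{Borel}. Our method requires $K$ to have interior points, and it does not decide universality on line segments.

\section{Proof of Theorem \ref{T3}}

Throughout the paper $\omega$ runs over the three cube roots of unity. Put
\[
U_j(s)=\sum_{p\in P_j}\frac{\chi(p)}{p^s},\qquad
V_{j,\omega}(s)=-\sum_{p\in P_j}\log\Bigl(1-\frac{\omega\chi(p)}{p^s}\Bigr),\qquad
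V=\sum_{j\ge0}V_{j,1}.
\]
Averaging the Euler product $e^{V_{j,\omega}}$ over $\omega$ selects the integers whose number of prime factors is divisible by $3$. Hence for $\sigma>1$
\begin{equation}\label{main}
F(s,\chi)=e^{V(s)}-\sum_{j\ge0}G_j(s),\qquad\text{where}\qquad G_j=\frac23\sum_\omega\bigl(e^{V_{j,\omega}}-1\bigr).
\end{equation}
For $\sigma\ge1/2$ we have
\begin{equation}\label{pp}
|V_{j,\omega}(s)-\omega U_j(s)|\le2\sum_{p\in P_j}p^{-2\sigma}.
\end{equation}
Under the hypothesis of Theorem \ref{T3}, partial summation shows that on each compact subset of $\sigma>\theta$
\begin{equation}\label{decay}
U_j(s)\ll e^{-cj^8}
\end{equation}
for some $c>0$. The constants here depend on $\chi$ and on the set. Thus \eqref{main} continues $F(s,\chi)$ analytically to $\sigma>\theta$. Since $\sum_k(e^{x_k}-1)\le\exp(\sum_kx_k)$ for $x_k\ge0$, we also have there
\begin{equation}\label{upper}
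|F(s,\chi)|\le2\exp\Bigl(3\sum_j|U_j(s)|+6\zeta(2\sigma)\Bigr).
\end{equation}
The core of the paper is the following lemma, which is proved in section \ref{S5}. The point is that $J_0$ does not depend on $\chi$.

\begin{lem}\label{key}
Let $0<r\le1$, $M\ge1$ and $T\ge21$. There is a $J_0=J_0(r,M,T)$ with the following property. Suppose that $\chi$ and $\theta$ are as in Theorem \ref{T3}, that $\Re(s_0)>\theta+r$, and that for some $C\in\C$
\[
|F(s,\chi)+C|\le M\qquad(|s-s_0|\le r).
\]
Then $|U_j(s)|\le j^{-2}$ whenever $j\ge J_0$, $\Re(s-s_0)\ge r$ and $|s-s_0|\le T$.
\end{lem}

Let $K$, $K'$ and $M\ge1$ be given, and let $z$ be the leftmost point of $K$. Choose $r\le1$, at most the radius of $K$, such that $\Re(s-z)\ge2r$ on $K'$. Put $s_0=z+r$, and choose $T\ge21$ with $|s-s_0|\le T$ on $K'$.

We have $F(s+it,\chi)=F(s,\chi_t)$, where $\chi_t(n)=\chi(n)n^{-it}$, and $\chi_t$ again satisfies the hypothesis of the theorem. Suppose that $|F(s,\chi_t)+C|\le M$ on $K$. We apply Lemma \ref{key} to $\chi_t$ for the blocks $j\ge J_0$, and estimate the blocks $j<J_0$ trivially. By \eqref{upper} this bounds $F(s,\chi_t)$ on $K'$ independently of $t$ and $C$. \qed

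\section{Proof that Theorem \ref{T3} implies Theorem \ref{T1}}

\subsection{Growth}

\begin{lem}\label{growth}
Let $1/2\le\theta<1$, and suppose that for every $\varepsilon>0$
\begin{equation}\label{H}
\sum_{p\le x}\chi(p)p^{-it}\ll_\varepsilon x^{\theta+\varepsilon}\log(|t|+2)\qquad(x\ge2,\ t\in\R).
\end{equation}
Then $\chi$ satisfies the hypothesis of Theorem \ref{T3}, and $F(s,\chi)$ has the properties (i) with $\theta$ in place of $1/2$.
\end{lem}

\begin{proof}
The first claim follows by partial summation. Fix $\theta<\sigma_1<1$ and $0<\varepsilon<\sigma_1-\theta$. The left end points of the blocks grow at least geometrically. So partial summation also gives, for $\sigma_1\le\sigma\le2$ and $y\ge2$,
\begin{equation}\label{tail}
\sum_j\Bigl|\sum_{p\in P_j,\ p>y}\chi(p)p^{-\sigma-it}\Bigr|\ll y^{\theta+\varepsilon-\sigma_1}\log(|t|+2).
\end{equation}
For large $|t|$ we take $y=(\log|t|)^{1/(1-\theta)}$ and estimate the primes $p\le y$ trivially. This gives
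\[
\sum_j|U_j(\sigma+it)|\ll y^{1-\sigma_1+\varepsilon}=o(\log|t|),
\]
and the Lindel\"of bound follows from \eqref{upper}.

The rest is standard, compare \cite[Chapter 13]{Tit}. By Perron's formula the sum of the coefficients up to $x$ is $O(x^{\theta+\varepsilon})$, which gives the convergence. For fixed $\sigma>\theta$ and $T\le t\le2T$, the same formula shows that $F(\sigma+it,\chi)^k$ differs by $o(1)$ from its Dirichlet series truncated at $\sqrt T$. The coefficients of that series are $O(n^\varepsilon)$, so the mean value theorem for Dirichlet polynomials bounds the moments.
\end{proof}

In the situation of Corollary \ref{C2}, the Borel--Carath\'eodory theorem gives $\log L(\sigma+it,\chi)\ll\log(|t|+2)$ for $\sigma\ge\theta+\varepsilon$. Then \eqref{H} follows from Perron's formula, and the corollary is proved.

For Theorem \ref{T1}, let the $\chi(p)$ be independent, uniformly distributed random signs. By Hoeffding's inequality, the sum in \eqref{H} has modulus greater than $10\sqrt{x\log(x(|t|+2))}$ with probability at most $4(x(|t|+2))^{-25}$. This is summable over the integers $x\ge2$ and $t\in x^{-1}\Z$. The derivative of the sum with respect to $t$ is $O(x)$. By the Borel--Cantelli lemma, \eqref{H} therefore holds almost surely with $\theta=1/2$.

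We fix such a $\chi$ and put $F(s)=F(s,\chi)$. Lemma \ref{growth} and Theorem \ref{T3} give (i) and (iii).

\subsection{Denseness}

Fix $1/2<\sigma<1$ and $m$. Implied constants may depend on them. We work in the algebra $\mathbb A=\C[X]/(X^{m+1})$, normed by the sum of the moduli of the coefficients, and write $[f]=\sum_{k\le m}f^{(k)}(\sigma)X^k/k!$. Note that
\begin{equation}\label{eta}
\sum_{p\in P_j}\norm{[p^{-s}]}^2=o(j^{-4}).
\end{equation}

\begin{lem}\label{jet}
For all large $j$ and all $u\in\mathbb A$ with $\norm u\le1$ there are unimodular numbers $z_p$ such that $\norm{\sum_{p\in P_j}z_p[p^{-s}]-u}\le j^{-2}$.
\end{lem}

\begin{proof}
A linear functional of norm one maps $[p^{-s}]$ to $p^{-\sigma}q(\log p)$. Here $q$ is a polynomial of degree at most $m$ with a coefficient of modulus at least $1/m!$. The maximum of $|q|$ on $[j^8,j^8+1]$ is thus $\gg j^{-8m}$. By Markov's inequality $|q|\gg j^{-8m}$ on a subinterval of length $\gg1$. The prime number theorem now gives $\sum_{p\in P_j}p^{-\sigma}|q(\log p)|\ge1$ for large $j$. By the separation theorem for convex sets, $u=\sum_{p\in P_j}a_p[p^{-s}]$ with $|a_p|\le1$.

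By \cite[Lemma 5.2]{Steuding}, for vectors $x_p$ in a Hilbert space and $|a_p|\le1$ there are unimodular $z_p$ with $\norm{\sum(a_p-z_p)x_p}^2\le4\sum\norm{x_p}^2$. We conclude by \eqref{eta}.
\end{proof}

Let $g=\sum_j[G_j]$, and let $y\in\mathbb A$ be such that $y+g$ is invertible. Such $y$ are dense, so it suffices to approximate $y$. For large $J$ choose $h\in\mathbb A$ with
\[
\exp\Bigl(h+\sum_{j<J}[V_{j,1}]\Bigr)=y+g,
\]
and choose an integer $N\ge J(1+\norm h^2)$. We put $z_p=\chi(p)$ in the blocks $j<J$. In the blocks $J\le j<J+N$ we take $z_p$ from Lemma \ref{jet} with $u=h/N$.

A superscript $t$ will mean that $\chi$ is replaced by $\chi_t$. We claim that there is a $t$ for which $\chi_t(p)$ is as close as we wish to $z_p$ in all blocks $j<J+N$, while
\begin{equation}\label{far}
\sum_{j\ge J+N}\norm{[U_j^t]}\ll1/J.
\end{equation}
To see this, take a product of Fej\'er kernels in the variables $\chi_t(p)\overline{z_p}$, one for each prime in the blocks $j<J+N$. It has the form $|R(t)|^2$, where $R(t)=\sum r(n)n^{-it}$ is a Dirichlet polynomial involving only these primes and $\sum|r(n)|^2=1$. Consider the measure $|R(t)|^2dt/T$ on $[T,2T]$ as $T\to\infty$. By the Kronecker--Weyl theorem its mass tends to $1$. If the kernels have high enough order, it gives mass at least $1/2$ to the $t$ with the required closeness.

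By \eqref{tail} and Cauchy's formula, the primes beyond a suitable power of $\log T$ contribute $o(1)$ to \eqref{far}. After their removal, the mean square of $\norm{[U_j^t]}$ with respect to our measure is $O(j^{-4})$ for $j\ge J+N$. This follows from \eqref{eta} and the mean value theorem, since the products $np$ that occur are distinct. So the mean of the left side of \eqref{far} is $O(1/J)$, and the claim follows.

For such $t$ we have $\sum_{J\le j<J+N}\norm{[U^t_j]-h/N}\ll1/J$. By \eqref{pp} and Cauchy's formula, $\sum_{j\ge J}\sum_\omega\norm{[V^t_{j,\omega}-\omega U^t_j]}=o(1)$ as $J\to\infty$. Hence
\[
[e^{V^t}]=y+g+o(1),\qquad\sum_{j<J}[G_j^t]=g+o(1).
\]
Since $\sum_\omega\omega=0$, the terms linear in $U^t_j$ cancel in $G^t_j$. Therefore
\[
\sum_{j\ge J}\norm{[G^t_j]}\ll\sum_{j\ge J}\norm{[U_j^t]}^2+o(1)\ll\norm h^2/N+o(1)=o(1).
\]
By \eqref{main} we get $[F(\cdot+it)]=y+o(1)$. This proves (ii). \qed

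\section{Proof that Theorem \ref{T1} implies Theorem \ref{T2}}

Rigidity and the Lindel\"of bound are preserved when we add a function that is bounded on every half plane $\sigma\ge1/2+\varepsilon$. We shall obtain the functional equation by adding such a function to $F$.

We claim no novelty for the principle that a functional equation of large degree and conductor leaves much freedom. It goes back to Hecke \cite{Hecke}, and iterative corrections of a related kind are used for Fourier non-uniqueness in \cite{KNS}. What we need here is a bounded correction, and we get it by giving the coefficients a bilinear structure.

Write $\br s=2+|\Im(s)|$. Fix a smooth function $\psi\ge0$ supported on $[1,2]$ with $\int\psi(y)\,dy/y=2$, and put
\[
d_\psi(n)=\sum_{lm=n}\psi(l/m),\qquad Z(u)=\sum_{n=1}^\infty d_\psi(n)n^{-u},\qquad\Psi(u)=\int\psi(y)y^{-u}dy.
\]
For bounded $\Re(u)$, Poisson summation gives
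\[
\sum_l\psi(l/m)(l/m)^{-u}=m\Psi(u)+O(\br u^7m^{-6}).
\]
We multiply by $m^{-2u}$ and sum over $m$. It follows that $Z(u)-\Psi(u)\zeta(2u-1)$ is analytic for $\Re(u)>-5/2$. The only singularity of $Z$ there is a simple pole at $u=1$ with residue $1$. Also $Z(u)\ll_\varepsilon\br u^7$ when $\Re(u)\ge-5/2+\varepsilon$ and $|u-1|\ge\varepsilon$.

Let $\mathcal B$ be the real Banach space of continuous functions $H$ on the line $\Re(w)=2$ with $H(\bar w)=\overline{H(w)}$ and $\norm H=\sup\br w^9|H(w)|<\infty$. For $H\in\mathcal B$ the function
\[
\cA H(s)=\frac1{2\pi i}\int_{(2)}H(w)Z(1+s-w)\,dw
\]
is analytic for $-3/2<\sigma<2$ and real on the real axis. It satisfies
\begin{equation}\label{Abound}
\cA H(s)\ll\norm H\br s^7\qquad(-1\le\sigma\le3/2).
\end{equation}

\begin{lem}\label{disc}
Let $1/2<\alpha\le3/4$. Suppose that $H\in\mathcal B$ continues analytically to the strip $\alpha\le\sigma\le2$, is bounded there, and is $O(\br s^{-9})$ for $3/4\le\sigma\le2$. Then $H+\cA H$ is the continuation of a Dirichlet series with real coefficients $O(n^{-1/5})$. This function is bounded on $\sigma\ge\alpha+\varepsilon$ for every $\varepsilon>0$.
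\end{lem}

\begin{proof}
Let $g(x)=\frac1{2\pi i}\int_{(3/4)}H(w)x^{w-1}dw$. This is real and $O(x^{-1/4})$. For $1<\sigma<2$ we have
\[
E(s):=\sum_{n=1}^\infty\frac{d_\psi(n)g(n)}{n^s}=\frac1{2\pi i}\int_{(3/4)}H(w)Z(1+s-w)\,dw=H(s)+\cA H(s),
\]
by moving the line of integration past the pole $w=s$. It remains to prove the boundedness, and we may assume that $\sigma\le2$.

Let $M$ be a power of $2$, and let
\[
E_M(s)=\sum_{M\le m<2M}\ \sum_{M\le l<4M}\psi(l/m)\,g(lm)\,(lm)^{-s}.
\]
In the integral for $g$ we move the part $|\Im(w)|\le M$ to $\Re(w)=\alpha$ and the rest to $\Re(w)=2$. On the horizontal segments the Phragm\'en--Lindel\"of principle gives $H(w)\ll M^{-2(\Re(w)-\alpha)}$. So for $M^2\le x\le8M^2$
\[
g(x)=\frac1{2\pi}\int_{-M}^MH(\alpha+iv)x^{\alpha-1+iv}dv+O(M^{2\alpha-2}).
\]
The error term contributes $O(M^{2(\alpha-\sigma)})$ to $E_M(s)$. In the main term we write $\psi(y)=\int\phi(\tau)y^{i\tau}d\tau$ with $\phi$ integrable. By the Cauchy--Schwarz inequality and the mean value theorem,
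\[
\int_{-M}^M\Bigl|\sum_{M\le l<4M}l^{\alpha-1-s+iv+i\tau}\Bigr|\,\Bigl|\sum_{M\le m<2M}m^{\alpha-1-s+iv-i\tau}\Bigr|\,dv\ll M^{2(\alpha-\sigma)},
\]
uniformly in $\tau$ and $\Im(s)$. Thus $E_M(s)\ll M^{2(\alpha-\sigma)}$, and we sum over $M$.
\end{proof}

\noindent{\em Proof of Theorem \ref{T2}.} Let $F$ be as in Theorem \ref{T1}. We first correct $F$ so that it continues past the critical line. The function
\[
F_1(s)=\frac1{2\pi i}\int_{(2)}F(s+u)(s+3)^{50u}e^{u^2}\frac{du}u
\]
is analytic for $\sigma>-3/2$ and is $O(\br s^{101})$ for $-1\le\sigma\le3/2$. Put $H_0=F-F_1$. Moving the line of integration to $\Re(u)=1/2+\varepsilon-\sigma$ gives
\[
H_0(s)\ll_\varepsilon\br s^{51\varepsilon-50(\sigma-1/2)}\qquad(1/2+2\varepsilon\le\sigma\le2).
\]
So Lemma \ref{disc} applies to $H_0$ for every $\alpha$. The Dirichlet series $E_0=H_0+\cA H_0$ is therefore bounded on every half plane $\sigma\ge1/2+\varepsilon$. The function
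\[
R_0=F-E_0=F_1-\cA H_0
\]
is analytic for $-3/2<\sigma<2$ and is $O(\br s^{101})$ for $-1\le\sigma\le3/2$.

Next let $\gamma(s)=Q^s\Gamma(s+3)^{250}$ and $\Delta(s)=\gamma(1-s)/\gamma(s)$. Then $\Delta$ is analytic for $\sigma<4$, and by Stirling's formula
\[
\Delta(s)\ll Q^{1-2\sigma}\br s^{-500(\sigma-1/2)}\qquad(1/2\le\sigma\le2).
\]
By \eqref{Abound} the operator $H(w)\mapsto\Delta(w)\cA H(1-w)$ on $\mathcal B$ has norm $O(Q^{-3})$. We fix $Q$ so large that it is a contraction. Since $\Delta(w)R_0(1-w)$ lies in $\mathcal B$, there is an $H\in\mathcal B$ with
\[
H(w)=\Delta(w)R(1-w),\qquad\text{where}\qquad R=R_0+\cA H.
\]
This identity continues $H$ to $-1<\sigma<5/2$. It also gives $H(s)\ll\br s^{101-500(\sigma-1/2)}$ for $1/2\le\sigma\le2$. So Lemma \ref{disc} applies with $\alpha=3/4$, and $E_1=H+\cA H$ is a Dirichlet series. We define
\[
F^\sharp=F-E_0+E_1.
\]
Its coefficients are real and equal to $\pm1+O(n^{-1/5})$. By construction
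\[
F^\sharp(s)=R(s)+\Delta(s)R(1-s),
\]
and this continues $F^\sharp$ to $\sigma>-1$. Thus $\gamma F^\sharp$ is invariant under $s\mapsto1-s$, and so it is entire. It has finite order because $F^\sharp$ has polynomial growth for $\sigma\ge1/2$. Hence $F^\sharp$ is also entire of finite order.

We must still bound $E_1$ near the critical line. Suppose that $H$ is bounded for $1/2+\eta\le\sigma\le2$, where $0<\eta\le1/4$. This is true for $\eta=1/4$. By Lemma \ref{disc}, the function $R=F-E_0+E_1-H$ is $O(\br s^\varepsilon)$ on the line $\sigma=1/2+\eta+\varepsilon$. We interpolate between this line and $\sigma=-1$, with $\varepsilon$ small. This gives $R(s)\ll\br s^{102\eta}$ on $\sigma=1/2-\eta/2$. Hence
\[
H(s)\ll\br s^{102\eta-250\eta}\ll1\qquad(\sigma=1/2+\eta/2).
\]
By the Phragm\'en--Lindel\"of principle our assumption holds with $\eta/2$ in place of $\eta$. It therefore holds for all $\eta>0$, and by Lemma \ref{disc} $E_1$ is bounded on every half plane $\sigma\ge1/2+\varepsilon$. So $F^\sharp$ is rigid and satisfies the Lindel\"of bound.

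Finally suppose that $F^\sharp(s+it_\nu)$ tends to a non-constant polynomial uniformly on a disc $K$. After shrinking $K$ we may assume that it does not meet the critical line. The proof of Corollary \ref{C1} applies to $F^\sharp$, so $K$ lies to the left of this line. No shift of $F^\sharp$ is a non-constant polynomial, so $|t_\nu|\to\infty$. The functional equation then shows that $F^\sharp(s-it_\nu)\to0$ uniformly on $1-K$. As in Corollary \ref{C1}, some twist of $F^\sharp$ by a unimodular $\xi$ vanishes identically. This is impossible. \qed

\section{Proof of Lemma \ref{key}}\label{S5}

\subsection{Some preliminary lemmas}

The implied constants in this subsection are absolute. We begin with a form of Cartan's minimum modulus estimate.

\begin{lem}\label{minmod}
Let $1/2\le R\le1$, $0<\delta\le1/4$ and $b\ge1$. Let $A$ be analytic with $|A|\le e^b$ on $|w|\le R$, and suppose that $|A(w_1)|\ge e^{-b}$ for some $|w_1|\le R-\delta$. If $\rho>0$ and $|w_0|+\rho+\delta\le R-\delta$, then
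\[
\frac1\delta\int_\rho^{\rho+\delta}\max_{|w-w_0|=u}\bigl|\log|A(w)|\bigr|\,du\ll\delta^{-3}b.
\]
\end{lem}

\begin{proof}
By the Poisson--Jensen formula, $b-\log|A(w)|=h(w)+\sum_ag(w,a)$. Here $h\ge0$ is harmonic, $a$ runs over the zeros of $A$ in $|w|<R$, and
\[
g(w,a)=\log\Bigl|\frac{R^2-\bar aw}{R(w-a)}\Bigr|=\frac12\log\Bigl(1+\frac{(R^2-|w|^2)(R^2-|a|^2)}{R^2|w-a|^2}\Bigr).
\]
At $w=w_1$ the total is at most $2b$, and $g(w_1,a)\gg\delta(R-|a|)$. Hence
\[
h(w_1)\le2b,\qquad\sum_a(R-|a|)\ll b/\delta.
\]
Let $|w|\le R-\delta$. Harnack's inequality gives $h(w)\ll\delta^{-2}b$. A zero with $R-|a|\le\delta/2$ has $g(w,a)\ll\delta^{-2}(R-|a|)$, so these zeros contribute $O(\delta^{-3}b)$. There are $O(\delta^{-2}b)$ other zeros. For each of them $g(w,a)\le\log\bigl(2/\bigl|u-|a-w_0|\bigr|\bigr)$ on the circle $|w-w_0|=u$. The average of this bound over $u$ is $O(\log(1/\delta))$.
\end{proof}

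The next lemma is our version of Borel's theorem. The elimination of terms by differentiation is the classical argument. We combine it with a pigeonhole argument that groups the exponents.

\begin{lem}\label{Borel}
Let $N$ exceed a suitable absolute constant and let $B\ge1$. Let $V_1,\dots,V_N$ be analytic on $|w|\le1$, with $V_k(0)=0$ and $|V_k|\le e^B$. Let $c_1,\dots,c_N$ have modulus at most $2$, and suppose that every non-empty subsum of them has modulus at least $1/4$. Let $\rho\ge1/N$ and $|w_0|+2\rho\le1-1/N$. If for some $c_0\in\C$
\[
\Bigl|c_0+\sum_{k=1}^Nc_ke^{V_k(w)}\Bigr|\le e^B\qquad(|w-w_0|\le2\rho),
\]
then $\Re V_k(w)\le Be^{N^3}$ for all $k$ and $|w-w_0|\le\rho$.
\end{lem}

\begin{proof}
Put $V_0=0$, $\delta=N^{-4}$ and $\lambda=\delta^{-5}$. For $0\le n\le N+1$ let
\[
r_n=1-\frac n{2N^2},\qquad B_n=\lambda^{(N+1)n}B.
\]
Then $r_n\ge1-1/N$ and $r_n-r_{n+1}\ge(N+3)\delta$.

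\smallskip
\emph{Grouping the exponents.} Let $\Gamma_n$ be the graph on $\{0,\dots,N\}$ in which $k$ and $l$ are joined if $|V_k-V_l|\le B_n$ on $|w|\le r_n$. These $N+2$ graphs increase with $n$. So for some $n\le N$ the graphs $\Gamma_n$ and $\Gamma_{n+1}$ have the same components $S_0,\dots,S_m$, where $0\in S_0$. We fix this $n$. For each $i$ let $W_i$ be one of the $V_k$ with $k\in S_i$, and take $W_0=0$. Then
\begin{gather}
|V_k-W_i|\le NB_n\quad\text{on }|w|\le r_n\qquad(k\in S_i),\label{near}\\
\max_{|w|\le r_{n+1}}|W_i-W_l|>B_{n+1}\qquad(i\ne l).\label{apart}
\end{gather}
For $0\le\nu\le N$ put $b_\nu=\lambda^{\nu+1}B_n$, so that $b_N=B_{n+1}$. We say that $A$ is of \emph{class} $\nu$ if it is analytic with $|A|\le e^{b_\nu}$ on $|w|\le r_n-\nu\delta$, and $|A|\ge e^{-b_\nu}$ at some point of $|w|\le r_{n+1}+2\delta$.

Let $A_0=1$, and let $A_i=\sum_{k\in S_i}c_ke^{V_k-W_i}$ for $i\ge1$. These functions are of class $0$, by \eqref{near} and because $|A_i(0)|\ge1/4$. Estimating the terms with $k\in S_0$, $k\ne0$, by \eqref{near}, we get
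\begin{equation}\label{start}
\Bigl|c_0A_0e^{W_0}+\sum_{i=1}^mA_ie^{W_i}\Bigr|\le e^{b_0}\qquad(|w-w_0|\le2\rho).
\end{equation}

\emph{A claim.} If $A$ and $\tilde A$ are of class $\nu<N$, and $W=W_i-W_l$ with $i\ne l$, then
\[
A^*=A\tilde AW'+A\tilde A'-A'\tilde A
\]
is of class $\nu+1$.

Cauchy's estimate gives the upper bound $|A^*|\le4\delta^{-1}e^{2b_\nu+B}\le e^{b_{\nu+1}}$ on $|w|\le r_n-(\nu+1)\delta$. For the lower bound we apply Lemma \ref{minmod} to $A$ and to $\tilde A$ and add the results. We find a circle $|w|=u$, with $r_{n+1}+\delta\le u\le r_{n+1}+2\delta$, on which both $\log|A|$ and $\log|\tilde A|$ are $O(\delta^{-3}b_\nu)$.

Suppose that $|A^*|\le|A\tilde A|$ on the whole circle. Then the logarithmic derivative of $e^W\tilde A/A$ has modulus at most $1$ there. So $\Re W+\log|\tilde A/A|$ varies by at most $2\pi$, and $\Re W$ varies by $O(\delta^{-3}b_\nu)$. The mean of $\Re W$ on the circle is $\Re W(0)=0$. By the Borel--Carath\'eodory theorem we get $W\ll\delta^{-4}b_\nu$ on $|w|\le r_{n+1}$. For large $N$ this gives $|W|\le b_{\nu+1}\le B_{n+1}$, contrary to \eqref{apart}.

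Hence $|A^*|>|A\tilde A|\ge e^{-b_{\nu+1}}$ at some point of the circle. This proves the claim.

\smallskip
\emph{Elimination.} Fix $i\ge1$. We remove the other $m$ terms of \eqref{start} one at a time. Suppose that after $\nu$ steps we have a sum $\Phi$ of the same shape, that its remaining coefficient functions $A_k$ are of class $\nu$, and that $|\Phi|\le e^{b_\nu}$ on $|w-w_0|\le2\rho-\nu\delta$. To remove the term with index $l$, we replace $\Phi$ by
\[
A_l\Phi'-(A_l'+A_lW_l')\Phi.
\]
Each other $A_k$ becomes $A_lA_k(W_k-W_l)'+A_lA_k'-A_l'A_k$, which is of class $\nu+1$ by the claim. By Cauchy's estimate the new sum has modulus at most $e^{b_{\nu+1}}$ on $|w-w_0|\le2\rho-(\nu+1)\delta$. The size of $c_0$ plays no role in this.

After $m\le N$ steps we have a function $A$ of class $m$ with $|Ae^{W_i}|\le e^{b_m}$ on $|w-w_0|\le\rho+\delta$. By Lemma \ref{minmod} there is a circle about $w_0$, with radius between $\rho$ and $\rho+\delta$, on which $\Re W_i\le O(\delta^{-3}b_N)$. By the maximum principle the same bound holds on $|w-w_0|\le\rho$. It holds trivially for $i=0$. By \eqref{near} we conclude that on this disc
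\[
\Re V_k\le\lambda B_{n+1}\le\lambda^{(N+1)^2+1}B\le Be^{N^3}.\qedhere
\]
\end{proof}

The last lemma uses that the blocks are short on the logarithmic scale. It says that $U_j$ decays to the right almost as fast as the single exponential $e^{-j^8s}$.

\begin{lem}\label{narrow}
Let $T\ge1$, let $j$ be large in terms of $T$, and let $(2\log j)^{-1/2}\le\rho\le1$ and $\Re(s_1)\ge0$. If $|U_j(s)|\le e^{\rho j^8}$ for $|s-s_1|\le\rho$, then
\[
|U_j(s)|\le e^{-\rho j^8}\qquad(\Re(s-s_1)\ge4\rho,\ |s-s_1|\le2T).
\]
\end{lem}

\begin{proof}
Put $x=j^8$ and
\[
f(s)=e^{x(s-s_1)}U_j(s)=\sum_{p\in P_j}\chi(p)p^{-s_1}e^{-(\log p-x)(s-s_1)}.
\]
The sum has at most $e^{2x}$ terms, and $0\le\log p-x\le9j^7$. So $|f|\le e^{11x}$ for $|s-s_1|\le j$. By hypothesis $|f|\le e^{2\rho x}$ for $|s-s_1|\le\rho$. Hadamard's three circles theorem gives, for $|s-s_1|\le2T$,
\[
\log|f(s)|\le2\rho x+11x\,\frac{\log(2T/\rho)}{\log(j/\rho)}\le3\rho x.
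\]
The lemma follows on dividing by $e^{x(s-s_1)}$.
\end{proof}

\subsection{Proof of Lemma \ref{key}}

Let $J_0$ be an integer that is large in terms of $r$, $M$ and $T$. For $n\ge0$ put
\[
J_n=J_0^{2^n},\qquad\rho_n=(\log J_n)^{-1/2},\qquad\delta_n=7\sum_{k>n}\rho_k.
\]
The last series is geometric, and we may assume that $\delta_0\le r$. Let
\[
\Omega_n=\{s:\ \Re(s-s_0)\ge\delta_n,\ |s-s_0|\le T\}.
\]
We prove by descending induction on $n$ that
\begin{equation}\label{ind}
|U_j(s)|\le j^{-2}\qquad(j\ge J_n,\ s\in\Omega_n).
\end{equation}
The case $n=0$ gives the lemma. By \eqref{decay}, the bound \eqref{ind} holds for all sufficiently large $n$. How large $n$ must be depends on $\chi$ and $s_0$, but this does not affect $J_0$.

Assume \eqref{ind} for some $n\ge1$, and write $J=J_n$ and $\rho=\rho_n$. Let $D\subset\Omega_n$ be the disc with centre $s_*=s_0+\delta_n+10$ and radius $10$. Let $s_1=s_0+\delta_n+3\rho$. The disc $|s-s_1|\le2\rho$ lies in $D$, at distance $\rho$ from its boundary. It also lies in $|s-s_0|\le r$, since $\delta_n+5\rho\le\delta_0$.

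On $D$ we have $\sigma>1/2+r$. So \eqref{pp} and \eqref{ind} give $\sum_{j\ge J}\sum_\omega|V_{j,\omega}|\le1$ on $D$. By \eqref{main} and the hypothesis of the lemma,
\begin{equation}\label{finite}
\Bigl|C+2J+e^{V(s)}-\frac23\sum_{j<J}\sum_\omega e^{V_{j,\omega}(s)}\Bigr|\le M+2\qquad(|s-s_1|\le2\rho).
\end{equation}
There are $N=3J+1$ exponents here. By the trivial estimate for the blocks $j<J$, each of them has modulus at most $2e^{J^8}+1$ on $D$.

We substitute $s=s_*+10w$ and subtract from each exponent its value at $s_*$. The coefficients become $e^{V(s_*)}$ and $-\frac23e^{V_{j,\omega}(s_*)}$. Since $\Re(s_*)\ge10$, their distances to $1$ and to $-\frac23$ respectively add up to at most $3(\zeta(10)-1)<1/100$. Every non-empty subsum of $1,-\frac23,\dots,-\frac23$ has modulus at least $1/3$. Hence the coefficients satisfy the conditions of Lemma \ref{Borel}.

We apply that lemma to \eqref{finite}, with $B=2J^8$ and with $\rho/10\ge1/N$ in place of $\rho$. By \eqref{pp} it gives
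\[
\Re(\omega U_j(s))\le2J^8e^{(3J+1)^3}+O_r(1)\qquad(j<J,\ |s-s_1|\le\rho)
\]
for all three $\omega$. Since $|z|\le2\max_\omega\Re(\omega z)$, it follows that $|U_j(s)|\le e^{30J^3}$ for these $j$ and $s$.

Now let $J_{n-1}\le j<J$, and recall that $J_{n-1}=\sqrt J$. Then
\[
\rho\ge(2\log j)^{-1/2}\qquad\text{and}\qquad\rho j^8\ge\rho J^4\ge30J^3.
\]
Every $s\in\Omega_{n-1}$ satisfies $|s-s_1|\le2T$ and $\Re(s-s_1)\ge\delta_{n-1}-\delta_n-3\rho=4\rho$. So Lemma \ref{narrow} gives $|U_j(s)|\le e^{-\rho j^8}\le j^{-2}$ on $\Omega_{n-1}$. For $j\ge J$ this bound $j^{-2}$ holds by \eqref{ind}, because $\Omega_{n-1}\subset\Omega_n$. This proves \eqref{ind} for $n-1$. \qed

\begin{thebibliography}{99}

\bibitem{A0} J. Andersson. Non universality on the critical line. 2012, arXiv:1207.4927.

\bibitem{A1} J. Andersson. Voronin universality on the abscissa of absolute convergence. 2020, arXiv:2008.04268.

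\bibitem{A2} J. Andersson. Joint universality on the half plane of absolute convergence. arXiv preprint, August 2020.

\bibitem{BK} F. Bayart and A. Kouroupis. On universality of general Dirichlet series. {\em Constr. Approx.}, 2026. arXiv:2402.00656.

\bibitem{Borel} \'E. Borel. Sur les z\'eros des fonctions enti\`eres. {\em Acta Math.}, 20:357--396, 1897.

\bibitem{Cartan} H. Cartan. Sur les syst\`emes de fonctions holomorphes \`a vari\'et\'es lin\'eaires lacunaires et leurs applications. {\em Ann. Sci. \'Ecole Norm. Sup.}, 45:255--346, 1928.

\bibitem{EXZ} A. Eremenko, Z. Xu and T. Zhang. The modified Cartan conjecture. 2026, arXiv:2609.23674.

\bibitem{Hecke} E. Hecke. \"Uber die Bestimmung Dirichletscher Reihen durch ihre Funktionalgleichung. {\em Math. Ann.}, 112:664--699, 1936.

\bibitem{Kac} J. Kaczorowski. Some remarks on the universality of periodic $L$-functions. In {\em New directions in value-distribution theory of zeta and $L$-functions}. Shaker, Aachen, 2009.

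\bibitem{KP} J. Kaczorowski and A. Perelli. On the structure of the Selberg class, I: $0\le d\le1$. {\em Acta Math.}, 182:207--241, 1999.

\bibitem{KNS} A. Kulikov, F. Nazarov and M. Sodin. Fourier uniqueness and non-uniqueness pairs. 2023, arXiv:2306.14013.

\bibitem{Mat} K. Matsumoto. A survey on the theory of universality for zeta and $L$-functions. In {\em Number Theory: Plowing and Starring Through High Wave Forms}, pages 95--144. World Scientific, 2015.

\bibitem{NS} H. Nagoshi and J. Steuding. Universality for $L$-functions in the Selberg class. {\em Lith. Math. J.}, 50:293--311, 2010.

\bibitem{OAI} OpenAI. The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$. Preprint, 2026, github.com/openai/math.

\bibitem{Pan} \L. Pa\'nkowski. A qualitative criterion for joint universality in the Selberg class. 2026, arXiv:2612.22186.

\bibitem{Seip} K. Seip. Universality and distribution of zeros and poles of some zeta functions. arXiv:1812.11729.

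\bibitem{Steuding} J. Steuding. {\em Value-distribution of $L$-functions}. Lecture Notes in Mathematics 1877. Springer, Berlin, 2007.

\bibitem{Tit} E. C. Titchmarsh. {\em The theory of the Riemann zeta-function}. Second edition, revised by D. R. Heath-Brown. Oxford, 1986.

\bibitem{V1} S. M. Voronin. On the distribution of nonzero values of the Riemann $\zeta$-function. {\em Trudy Mat. Inst. Steklov.}, 128:131--150, 1972.

\bibitem{V2} S. M. Voronin. Theorem on the ``universality'' of the Riemann zeta-function. {\em Izv. Akad. Nauk SSSR Ser. Mat.}, 39:475--486, 1975.

\end{thebibliography}
\end{document}
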